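# Algebraic models for $p$-adic spectra: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill's main theorem states that cochains embed bounded below $p$-complete spectra of finite type fully faithfully into algebras over the stable Barratt–Eccles operad. We show that this is false for $p=2$. The cause is the order of a direct sum and an inverse limit. With the order reversed, the theorem holds at every prime and has a one-page proof.

## 1. Results

Let $k=\overline{\mathbb F}_p$ and $H=H\mathbb F_p$. Call a spectrum *good* if it is bounded below, $p$-complete, and has finite-dimensional mod $p$ homology in each degree.

Mandell [Man] proved that $k$-cochains embed nilpotent $p$-complete spaces of finite type into $E_\infty$-algebras. Burklund and Subramanian [BuS] recently gave a streamlined proof. Gill [G, Theorem 1.6] states a stable analogue. Let $\mathcal E$ be the Barratt–Eccles operad and $\mathcal O=\lim_r\Sigma^r\mathcal E$ the limit of its operadic suspensions. The assertion is that the cochain functor $\overline C{}^*$, from good spectra to the derived category of $k\otimes\mathcal O$-algebras, is fully faithful, with a retraction given by mapping into $k$. The argument in [G] is the only one I know of.

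That statement cannot be proved at full strength, because it is false.

**Theorem A.** *For $p=2$, the map*
$$[\Sigma^{-1}H,H]\longrightarrow[\overline C{}^*H,\ \overline C{}^*\Sigma^{-1}H]_{k\otimes \mathcal O}$$
*is not surjective. Thus $\overline C{}^*$ is not full on good spectra.*

Write $\mathrm{Sym}=\bigoplus_{n\ge1}\mathrm{Sym}^n$ for the free nonunital $E_\infty$-algebra functor. The free $\mathcal O$-algebra on one generator is $\bigoplus_n\lim_r\Sigma^r\mathrm{Sym}^n(\Sigma^{-r}\mathbb F_p)$. Working over $k$ and taking the limit last gives
$$R=\lim_r\Sigma^r\mathrm{Sym}(\Sigma^{-r}k).$$
By the Yoneda lemma, $R$ is the endomorphism ring spectrum of the forgetful functor from $E_\infty$-$k$-algebras to spectra. It is the ring of stable power operations of Glasman and Lawson [GL]. It acts on $k$, and hence on $C^*(X;k)=\mathrm{Hom}(X,k)$. Here $\mathrm{Hom}$ denotes a mapping spectrum.

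**Theorem B.** *Let $p$ be any prime and $Y$ a good spectrum. The unit $Y\to\mathrm{Hom}_R(C^*(Y;k),k)$ is an equivalence. Consequently, for every spectrum $X$,*
$$\mathrm{Hom}(X,Y)\simeq\mathrm{Hom}_R(C^*(Y;k),C^*(X;k)).$$

Theorem B gives both the embedding and the retraction, for the same class of spectra, with a corrected target category. Its proof keeps the Artin–Schreier idea of [Man] and [G]. It needs no model structures, enveloping operads or Eilenberg–Moore theorem. I have not seen it stated, although its ingredients are standard.

Theorem A is the main new result. I do not decide the original statement for odd $p$. From [G] we use only the definitions of the operad and the cochain functor.

## 2. Standard input

Complexes are graded cohomologically. Let $A$ be the Steenrod algebra. Let $B$ be the algebra on symbols $P^s$, $s\in\mathbb Z$ (and $\beta P^s$ for odd $p$), modulo the Adem relations. It is graded by length, $B=\bigoplus B_j$. Let $J_r$ be the span of the admissible monomials of excess $>r$. We use the following classical facts; see [May], [BMMS, IX.2] and [Man].

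1. Admissible monomials form a basis of $B$. There is a ring map $B\to A$ that sends $P^0$ to $1$ and kills the generators with $s<0$. The admissible monomials with nonnegative entries that do not end in the generator $P^0$ map to a basis of $A=H^*(H)$.
2. $B$ acts naturally on the cohomology of $E_\infty$-algebras. The action is unstable, satisfies the Cartan formula and commutes with looping. In degree zero, $P^0x=x^p$. On the mod $p$ cohomology of spaces, $B$ acts through $A$.
3. Let $\{x\}$ be a basis of $H^*V$ over the ground field $K$. The operations on these classes span a copy of $\bigoplus_xK\otimes B/J_{|x|}$ in $H^*\mathrm{Sym}(V)$, and they generate it as an algebra.

The map $\Sigma\,\mathrm{Sym}(\Sigma^{-1}V)\to\mathrm{Sym}(V)$ preserves operations and kills products. This gives a pro-isomorphism
$$\{H^*\Sigma^r\mathrm{Sym}(\Sigma^{-r}V)\}_r\ \cong\ \Big\{\bigoplus_xK\otimes B/J_{|x|+r}\Big\}_r.\tag{1}$$

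## 3. Proof of Theorem B

**Step 1: $B/B(1-P^0)=A$.** This calculation is Mandell's. For $s<0$, the Adem relations write $\beta^\epsilon P^sP^0$ as a combination of monomials ending in $P^i$ with $s<i<0$. By induction, $\beta^\epsilon P^s(P^0)^{|s|}=0$.

An admissible monomial with a negative entry has a negative last entry, so it lies in $B(1-P^0)$. In the remaining monomials we may delete trailing $P^0$'s. The quotient is therefore spanned by elements that map to a basis of $A$.

**Step 2: the case $Y=H$.** Right multiplication by $1-P^0$ is well defined on $B/J_r$, since $P^0$ has degree zero. It is injective, since $P^0$ raises length. Its cokernel is $A$ modulo the image of $J_r$. That image annihilates the fundamental class of $K(\mathbb F_p,r)$, so it vanishes in degrees $<r$.

Tensor with $k$ and pass to the limit along these surjective towers. By (1), we get a cofibre sequence of $R$-modules
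$$R\xrightarrow{\ 1-P^0\ }R\longrightarrow C^*(H;k),$$
in which $1$ maps to the inclusion $\iota\colon H\to k$. Hence
$$\mathrm{Hom}_R(C^*(H;k),k)=\mathrm{fib}\big(k\xrightarrow{\ \lambda\mapsto\lambda-\lambda^p\ }k\big)\simeq H.$$
The unit, followed by the map from this fibre to $k$, is $\iota$. So the unit is an equivalence.

**Step 3: the general case.** The spectra whose unit is an equivalence form a thick subcategory. It contains $H$, so it contains $Y_n=\tau_{\le n}(Y/p^n)$, which has finitely many nonzero homotopy groups, each a finite $p$-group.

We have $Y=\lim Y_n$. Since $p$ acts as zero on cohomology, we also have $C^*(Y;k)=\operatorname{colim}C^*(Y_n;k)$. The functor $\mathrm{Hom}_R(-,k)$ turns this colimit into a limit, so the unit of $Y$ is an equivalence. The second assertion follows by adjunction. ∎

## 4. Where the original argument breaks

From now on $p=2$. We work over $\mathbb F=\mathbb F_2$ and extend scalars at the end. Put
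$$\widehat B_j=\lim_rB_j/(B_j\cap J_r),\qquad \widehat B=\bigoplus_j\widehat B_j.$$
The argument in [G, §§4.6, 7.1] relies on the identity $\widehat B/\widehat B(1-P^0)=A$. To see that it fails, consider
$$z=\sum_{n\ge0}P^{2^n}P^{-2^n}\in\widehat B_2,$$
which maps to zero in $A$. Suppose $z=y(1-P^0)$ with $y\in\widehat B$. Comparing lengths shows that $z(P^0)^m=0$ for some $m$.

The Adem relations preserve the span of monomials with nonpositive entries. So the admissible expansion of $P^{-2^n}(P^0)^m$ stays admissible when prefixed by $P^{2^n}$, and terms with different $n$ cannot cancel. The term with $n=m$ is nonzero, because on a free class $x$ of degree zero
$$P^{-2^m}(P^0)^mx=(P^{-1}x)^{2^m}\ne0.$$
This is a contradiction. Comparing with Step 2 shows that the sum and the limit do not commute, contrary also to a remark in [GL, §6] that we do not use.

It remains to refute the statement itself. We raise the matrix coefficients of a module to ever higher powers of $2$ and take an ultralimit. This gives a discontinuous $\widehat B$-module, which we realize as an algebra in §6. In §7 we find modules in which operations of length three have $6^N$ independent outputs, while the intermediate stages have dimension at most $5^N$. In §8 a count produces the exotic map. The phenomenon resembles discontinuous cohomology of pro-$p$ groups [IM].

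## 5. Algebras over the stable operad

The transition map $\Psi\colon\Sigma\mathcal E\to\mathcal E$ is $(\varepsilon\otimes1)\Delta$. Here $\Delta$ is the Alexander–Whitney diagonal and $\varepsilon$ is the action on the reduced normalized cochains $\widetilde N^*(S^1)$ [BF, §3.2]. Thus $\Psi$ induces the loop functor $M\mapsto\widetilde N^*(S^1)\otimes M$ on nonunital $\mathcal E$-algebras.

Let $\mathcal D$ be the $\infty$-category of $\mathcal O$-algebras with quasi-isomorphisms inverted. Let $\mathcal D^{\rm wt}$ be its analogue for *weighted* algebras $M=\bigoplus_{w\ge1}M_w$, in which the operations add weights.

**Lemma 1.** *Both categories are presentable and stable. Their forgetful functors to (weighted) complexes are conservative and preserve limits and colimits. The free algebra on a class of degree zero has cohomology $\widehat B_j$ in arity $2^j$, and zero cohomology in other arities.*

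*Proof.* The complexes $\Sigma^r\mathcal E(n)$ are degreewise finite, so the limit commutes with coinvariants and cohomology. Hence (1) gives the last claim. It also shows that the *mixed terms* $\mathcal O(n)/(\Sigma_{n_1}\times\dots\times\Sigma_{n_m})$, with $m\ge2$ and all $n_i\ge1$, are acyclic.

In a tensor product $M\otimes N^*(\Delta^1)$, the second factor uses the back face of $\Delta$, while $\Psi$ uses the front face. These commute by coassociativity. So $M\otimes N^*(\Delta^1)$ is a path object for every $\mathcal O$-algebra $M$. By Quillen's path object argument, quasi-isomorphisms and surjections define a combinatorial model structure. Limits and filtered colimits are computed on complexes.

It now suffices to show that the forgetful functor preserves suspension, since the unit and counit of $\Sigma\dashv\Omega$ are then equivalences. Embed a cell algebra $M$ in an acyclic cell algebra $M'$ by attaching cells. The kernel of the map of complexes $M'/M\to\Sigma M$ is spanned by the terms that involve both old and new cells.

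Well-order the cells in order of attachment. Filter this kernel lexicographically by the multiplicities of the cells, comparing later cells first. The filtration is well-ordered, and its graded pieces are shifts of mixed terms. So the kernel is acyclic. ∎

Gill's $\mathbb F$-cochain functor $C^*$ sends colimits to limits and the sphere to $\mathbb F$. So $C^*X$ is the cotensor $\mathbb F^X$ in $\mathcal D$. By definition, $\overline C{}^*=k\otimes C^*$.

The category $\mathcal D^{\rm wt}$ is compactly generated by the free algebras on one class. By Lemma 1, there are no nonzero maps in any degree between two such generators unless the ratio of their weights is a power of $2$. Every object therefore has a natural summand whose cohomology is the part in weights $1,2,4,\dots$.

Let $\mathbf C$ be this summand of $(x\mathbb F[x])^H$, where $x$ has degree $0$ and weight $1$. Then $H^*\mathbf C=\bigoplus_{a\ge0}A\,e_a$, with $e_a$ of weight $2^a$. Write $\mathbf C_{[a,b]}$ for the subquotient in weights $2^a$ through $2^b$.

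Define $(\sigma M)_w=M_{2w}$. Then $\sigma\mathbf C\simeq\mathbf C$. After forgetting weights, the natural inclusion $\sigma M\subset M$ gives an endomorphism $t$ of $\mathbf C$ with $te_a=e_{a+1}$. Evaluation at $x=1$ gives a map $\pi\colon\mathbf C\to C^*H$ with $\pi t=\pi$. The sequence
$$\mathbf C\xrightarrow{\ 1-t\ }\mathbf C\xrightarrow{\ \pi\ }C^*H\tag{2}$$
is short exact on cohomology, so it is a cofibre sequence in $\mathcal D$.

## 6. Realizing limits of Frobenius twists

### Coefficients

Let $\Gamma_j$ be the graded space of functionals on $B_j$ that vanish on $B_j\cap J_r$ for some $r$. Its degreewise dual is $\widehat B_j$. Identify $f\in\Gamma_j$ with
$$\sum f(P^{s_j}\cdots P^{s_1})\,t_1^{s_1}\cdots t_j^{s_j}.$$
The Cartan formula makes $\Gamma_j$ a commutative ring under multiplication of these expressions. Composition gives ring maps $\Delta\colon\Gamma_{i+j}\to\Gamma_i\otimes\Gamma_j$, where the first factor corresponds to the operation applied first.

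Let $\xi_r\in\Gamma_j$ be the coefficient of $x^{2^r}$ in the action on the generator $x\in H^1(\mathbb RP^\infty)$. It has degree $2^r-1$. We have $\xi_0=1$, $\xi_r=0$ outside $0\le r\le j$, and
$$\Delta\xi_r=\sum_s\xi_s\otimes\xi_{r-s}^{2^s}.\tag{3}$$
This is the familiar description by additive polynomials; compare [BJ].

The lexicographic leading term of $\xi_r$ is $t_1t_2^2\cdots t_r^{2^{r-1}}$, so $\xi_1,\dots,\xi_j$ are algebraically independent. The element $\xi_j=t_1t_2^2\cdots t_j^{2^{j-1}}$ is invertible in $\Gamma_j$. Indeed, by instability, its inverse is the coefficient of $y^{2^j}$ in the action on a free class $y$ of degree $-1$.

Adjoin all $2$-power roots and take countably many copies:
$$\Pi_j=\bigotimes_{i\ge1}\mathbb F[\xi_1,\dots,\xi_{j-1},\xi_j^{\pm1}]_{\rm perf}.$$
This is a perfect ring, graded by $\Lambda=\bigoplus_{i\ge1}\mathbb Z[\tfrac12]$. For $f=\bigotimes f_i$ of degree $s=(s_i)$ and all large $\nu$, define the *specialization*
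$$f(\nu)=\prod_if_i^{\,8^{i\nu}}\in\Gamma_j,\qquad\text{of degree }\ s(\nu)=\sum_is_i8^{i\nu}.$$
It extends additively and respects products and $\Delta$. If $s\ne0$, then $|s(\nu)|\to\infty$.

### Representations

Fix $\ell\ge0$. A *representation* $W$ consists of finite-dimensional $\Lambda$-graded spaces in *levels* $0,\dots,\ell$, together with a matrix $(f_{x,y})$ over $\Pi_j$ from each level $a$ to level $a+j$. For homogeneous basis vectors we require
$$|f_{x,y}|=|y|-|x|,\qquad\Delta f_{x,z}=\sum_yf_{x,y}\otimes f_{y,z},$$
and that the matrix is the identity when $j=0$. For large $\nu$, specialization gives a weighted $\widehat B$-module $W(\nu)$, with level $a$ in weight $2^a$. Let $\mathbb F_{[a,b]}$ be $\mathbb F$ in degree zero in levels $a,\dots,b$, with all coefficients $1$.

Let $W^0$ be the degree-zero part of $W$, with the corresponding submatrices. Let $\mathcal R$ be the category of these objects $W^0$ and of levelwise linear maps commuting with the matrices.

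An invariant subspace of $W^0$ is the degree-zero part of the subrepresentation it generates. Applying this to graphs of maps shows that $\mathcal R$ is the Serre quotient of the category of representations by those with $W^0=0$.

Fix a nonprincipal ultrafilter $\mathfrak u$ on $\mathbb N$, and write $\prod_{\mathfrak u}=\operatorname{colim}_{U\in\mathfrak u}\prod_{\nu\in U}$. Ultraproducts of algebras are computed degreewise and weightwise.

**Proposition 2.** *There is an exact functor $\Theta\colon\mathcal R\to\mathcal D^{\rm wt}$ with the following properties.*

- *(a) There is a natural isomorphism $H^*\Theta(W^0)\cong A\otimes W^0$ of weighted graded vector spaces.*
- *(b) An element $\theta\in\widehat B_j$ of degree zero acts on $H^0\Theta(W^0)=W^0$ by the matrix $\lim_{\mathfrak u}\langle\theta,f_{x,y}(\nu)\rangle$.*
- *(c) $\Theta(\mathbb F_{[a,b]})\simeq\mathbf C_{[a,b]}$.*

*Proof.* We twist the bar resolution of the unit by $W$. The rigidity of perfect rings makes the twisting coherent.

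**Step 1: a multiplicative bar resolution.** Let $\mathcal C$ be the $\infty$-category of weighted nonunital $E_\infty$-$\mathbb F$-algebras, concentrated in weights $\le2^\ell$, whose cohomology is bounded above and degreewise finite. By rectification [Hi], it is modelled by $\mathcal E$-algebras. Let $\mathcal V$ be the corresponding category of weighted complexes. Give both the weightwise tensor product $(M\otimes M')_w=M_w\otimes M'_w$ [HA, §3.2.4].

Put $\mathcal T=\mathrm{Sp}(\mathrm{Ind}\,\mathcal C^{\rm op})$. Its objects are formal cofiltered limits of shifts of algebras, with arrows reversed. Forgetting gives a symmetric monoidal functor $\omega^*\colon\mathcal T\to\mathrm{Ind}\,\mathcal V^{\rm op}$. Its right adjoint $\omega_*$ preserves colimits and sends $V$ to the tower $\{\Sigma^r\mathrm{Sym}(\Sigma^{-r}V)\}$, truncated in weight.

By Lemma 1, restriction $\mathcal C\to\mathcal D^{\rm wt}$ extends to a limit-preserving functor $\rho\colon\mathcal T^{\rm op}\to\mathcal D^{\rm wt}$. It sends the $r$-fold shift of an algebra to the shifted complex, with $\mathcal O$ acting through $\Sigma^r\mathcal E$.

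For $X\in\mathcal T$ put $H_*X=\pi_*\mathrm{Hom}(1,\omega^*X)$. For an algebra, this is the dual of its cohomology. In general it is a weighted $\Gamma$-comodule, and $H^*\rho X$ is the dual $\widehat B$-module. By (1), $H_*(\omega_*\omega^*X)$ is the cofree comodule on $H_*X$.

The objects $Q^n=(\omega_*\omega^*)^{n+1}1$ form a cosimplicial commutative algebra in $\mathcal T$, and $H_*Q^\bullet$ is the cobar resolution of the unit comodule. By adjunction and the Cartan formula,
$$\pi_*\mathrm{Hom}(1,Q^n)=\prod_{w2^{j_1+\dots+j_n}\le2^\ell}\Gamma_{j_1}\otimes\dots\otimes\Gamma_{j_n}\tag{4}$$
as cosimplicial rings. Let $\Pi^\bullet$ be the cosimplicial perfect ring obtained by replacing each $\Gamma_j$ in (4) by $\Pi_j$.

**Step 2: the ultrapower.** Choose a small stable symmetric monoidal subcategory of $\mathcal T$ that contains the $Q^n$ and is closed under retracts. Let ${}^*\mathcal T$ be its ultrapower, as in [BSS]. Extend $\rho$ to ${}^*\mathcal T$ by $(X_\nu)\mapsto\prod_{\mathfrak u}\rho X_\nu$, and then to $\mathrm{Ind}\,{}^*\mathcal T$ by sending colimits to limits. In particular $\rho(H\otimes X)=(\rho X)^H$. Let $\mathcal U$ be the category of $H$-modules in $\mathrm{Ind}\,{}^*\mathcal T$.

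For $s\in\Lambda$, let $S^s$ be the sequence of spheres $(S^{s(\nu)})_\nu$. We claim that $s\mapsto H\otimes S^s$ refines to a symmetric monoidal functor $\Lambda\to\mathcal U$.

It suffices to check this with finite spectra in place of $\mathcal T$. The unit then has endomorphism ring $H\otimes\prod_{\mathfrak u}S$. This is $H$, because the positive stable stems are finite and $(\prod_{\mathfrak u}\mathbb Z)/\mathbb Z$ is rational. Since $\mathbb F^\times$ is trivial, the space of invertible objects is discrete. The claim follows, and the multiplication maps are the usual ones.

Consequently
$$Y^\bullet=\bigoplus_{s\in\Lambda}\mathrm{Hom}_{\mathcal U}(H\otimes S^s,H\otimes Q^\bullet)$$
is a cosimplicial $\Lambda$-graded $E_\infty$-$H$-algebra. By (4), specialization defines a map of cosimplicial graded rings $\Pi^\bullet\to\pi_0Y^\bullet$.

**Step 3: lifting.** This is the standard tilting argument; compare [BSY, §2]. A perfect $\mathbb F$-algebra $\Pi$ satisfies $\Pi\otimes^{\mathbb L}_{\Pi\otimes\Pi}\Pi\simeq\Pi$ [BhS, Lemma 3.16]. Its $E_\infty$-cotangent complex over $H$ therefore vanishes.

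Postnikov towers of connective algebras consist of square-zero extensions [HA, §7.4.1]. So for a connective graded $E_\infty$-$H$-algebra $Y$, the space of graded algebra maps $\Pi\to Y$ is the set of graded ring maps $\Pi\to\pi_0Y$. Our map thus lifts uniquely to a cosimplicial map $\Pi^\bullet\to\tau_{\ge0}Y^\bullet$. By adjunction, $H\otimes Q^\bullet$ is an algebra over $\Pi^\bullet$.

**Step 4: twisting.** For a representation $W$, form the cobar construction
$$\mathrm{Cob}^n(W)=\prod W_w^\vee\otimes\Pi_{j_1}\otimes\dots\otimes\Pi_{j_n},$$
indexed as in (4). Here $W_w$ is the part of $W$ of weight $w$, and dual basis vectors keep their degrees. The zeroth coface is given by the matrices of $W$. This is a cosimplicial $\Pi^\bullet$-module, finitely generated and projective in each cosimplicial degree. Define
$$X_\bullet=\rho\big(\mathrm{Cob}^\bullet(W)\otimes_{\Pi^\bullet}(H\otimes Q^\bullet)\big),\qquad\Theta(W)=|X_\bullet|.$$
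This functor takes short exact sequences to cofibre sequences.

The tensor product in degree $n$ is a finite sum of summands of objects $H\otimes S^s\otimes Q^n$. Up to homotopy, its structure maps are obtained by tensoring $H$ with the structure maps of $Q^\bullet$ and with the matrices $(f_{x,y}(\nu))_\nu$. Hence, as simplicial graded vector spaces,
$$H^*X_\bullet=\mathrm{Hom}_{\mathbb F}\Big(A_*,\ \prod_{\mathfrak u}\mathrm{Bar}_\bullet W(\nu)\Big).$$
Here $A_*$ is the dual Steenrod algebra, and $\mathrm{Bar}_\bullet W(\nu)$ is the dual of the cobar resolution of $W(\nu)^\vee$, so it resolves $W(\nu)$.

Since $|s(\nu)|\to\infty$ for $s\ne0$, we have $\prod_{\mathfrak u}W(\nu)=W^0$. Thus $H^*X_\bullet$ resolves $A\otimes W^0$. The spectral sequence of the realization collapses, which gives (a). By (a), $\Theta$ factors through the Serre quotient $\mathcal R$.

The surjection $H^0X_0\to H^0\Theta(W)=W^0$ is restriction along $S\to H$, followed by the ultraproduct of the augmentations $\mathrm{Bar}_0W(\nu)\to W(\nu)$. Both maps commute with $\theta$. This gives (b).

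The construction also applies to the unit, which is $\mathbb F$ in every weight $\le 2^\ell$ and has $\mathrm{Cob}^\bullet=\Pi^\bullet$. The augmentation identifies the result with the weight truncation of $(x\mathbb F[x])^H$. Taking the summand in $2$-power weights and using exactness gives (c). ∎

## 7. A family of representations

**Lemma 3.** *Let $L\ge3$ and $\ell=2L$. There is an object $G\in\mathcal R$, involving only the first tensor factor of each $\Pi_j$, with the following properties.*

1. *In levels $<L$ it is $\mathbb F_{[0,L-1]}$. In levels $\ge L+2$ it is a sum of six copies of $\mathbb F_{[L+2,2L]}$.*
2. *Levels $L$ and $L+1$ have dimension at most $5$.*
3. *Fix a vector in level $L$ or $L+1$ and one of the six copies. The coefficients from that vector to that copy, as a sequence in $j$, form a linear combination of the four sequences $1,\gamma,\gamma^2,\gamma^4$, where $\gamma=\xi_1\xi_{j-1}^2/\xi_j$.*
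4. *The six coefficients from level $L-1$ to level $L+2$ are $\phi^q$ and $\psi^q$ for $q\in\{1,2,4\}$, where*
$$\phi=\xi_1\xi_2^2/\xi_3,\qquad\psi=\xi_1^2(\xi_2/\xi_3)^{1/2}.$$

*Proof.* Fix $m\ge1$. We define three representations by giving a basis in level $a$ and its image in level $a+j$. Put $c=2^{a-m}$ and $\eta=\xi_{j-1}/\xi_j$.

| Basis | Degrees | Images |
|---|---|---|
| $y_0,\ y_1$ | $0,\ -2^{a-m}$ | $y_0\mapsto y_0+\eta^{2c}y_1,\quad y_1\mapsto\xi_j^{-c}y_1$ |
| $x_r$ for $0\le r\le a$ | $2^r-1$ | $x_r\mapsto\sum_s\xi_s^{2^r}x_{r+s}$ |
| $z_0,\ z_1$ | $0,\ 1$ | $z_0\mapsto z_0+\xi_1z_1,\quad z_1\mapsto z_1$ |

These are representations by (3). For the first one, use the consequences
$$\Delta\xi_{i+j}=\xi_i\otimes\xi_j^{2^i},\qquad\Delta\eta=\eta\otimes\xi_j^{-2^{i-1}}+1\otimes\eta^{2^i}.$$

The degree-zero part of their levelwise tensor product has the basis
$$e=y_0x_0z_0\ \ (\text{all }a),\qquad u=y_1x_1z_0\ \ (a=m),\qquad v=y_1x_{a-m}z_1\ \ (a\ge m).$$
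Put $\alpha=\xi_1\eta^{2^{1-j}}$. For $j\ge1$, the only coefficients that can be nonzero are
$$f_{e,e}=f_{v,v}=1,\qquad f_{e,u}=\alpha,\qquad f_{u,v}=\gamma,\qquad f_{e,v}=\xi_1\xi_{a+j-m}\,\eta^{2c}.$$
Direct substitution gives
$$f_{e,v}=\begin{cases}\alpha&\text{if }a+j=m,\\ \alpha^2&\text{if }a+j=m+1,\\ \gamma&\text{if }a=m-1\text{ or }a=m,\\ 0&\text{if }a>m.\end{cases}$$

Take the direct sum of six versions of this object, one for each $m\in\{L,L+1\}$ and $q\in\{1,2,4\}$, with coefficients raised to the $q$-th power and degrees multiplied by $q$. The vectors $e$ in levels $\ge L+2$ span a subobject. Divide by it.

In the quotient, let $G$ be generated by the sum of the six $e$'s in each level $<L$, and by all the $v$'s in levels $\ge L+2$. The image of such a sum in level $L$ or $L+1$ has the form
$$w_0+\alpha w_1+\alpha^2w_2+\alpha^4w_3+\alpha^8w_4,$$
where the vectors $w_i$ depend only on the target level. This proves property 2. The other properties are read off from the coefficients above. ∎

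Let $G_N\in\mathcal R$ be the tensor product of $N$ copies of $G$, with the $i$-th copy using the $i$-th tensor factor of $\Pi_j$. In levels $\ge L+2$ it is $V_N\otimes\mathbb F_{[L+2,2L]}$, where $V_N=(\mathbb F^6)^{\otimes N}$. Put $V=\prod_{N\ge1}V_N$.

**Lemma 4.** *For every $(v_N)\in V$ there is an element $\theta\in\widehat B_3$ of degree zero, with $\langle\theta,1\rangle=0$, that sends the generator of $H^0\Theta(G_N)$ in level $L-1$ to $v_N$, for all $N$ and $L$.*

*Proof.* By Lemma 3(4), the relevant coefficients do not depend on $L$. They specialize to monomials $\phi^b\psi^{b'}$, where
$$b+b'=\sum_{i=1}^Nq_i8^{i\nu}$$
and each summand is assigned to either $b$ or $b'$. The monomials $\phi$ and $\psi$ are multiplicatively independent. The base-$8$ digits of $b$ and $b'$ determine $\nu\ge1$, $N$ and the basis vector of $V_N$.

So all these monomials are distinct and nonconstant. Together with $1$, they are linearly independent in $\Gamma_3$. We may therefore prescribe $\theta$ on them freely, and Proposition 2(b) finishes the proof. ∎

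## 8. Proof of Theorem A

### Step 1: counting

The degree-zero part of $\Pi_1$ is $\mathbb F$. So the subquotient of $G_N$ in levels $L$ and $L+1$ is just a linear map between two vector spaces. It decomposes as
$$\bigoplus_IU_{I,N}\otimes I,\qquad I\in\{\mathbb F_{[L,L]},\ \mathbb F_{[L+1,L+1]},\ \mathbb F_{[L,L+1]}\},\qquad\dim U_{I,N}\le5^N.$$

Let $G_N'$ be the part of $G_N$ in levels $\ge L$. It is an extension of this sum by $V_N\otimes\mathbb F_{[L+2,2L]}$. The extension class depends linearly on the coefficients described in Lemma 3(3). It is therefore given by linear maps
$$\partial\colon U_{I,N}\to V_N\otimes E_{I,N},$$
where $E_{I,N}\subset\mathrm{Ext}^1_{\mathcal R}(I,\mathbb F_{[L+2,2L]})$ has dimension at most $2\cdot4^N$.

Let $S_{L,N}\subset V_N$ be the set of all contractions $\langle\partial u,\lambda\rangle$, for all $I$, $u\in U_{I,N}$ and $\lambda\in E_{I,N}^\vee$. It contains $0$ and has at most $2^{4\cdot5^N}$ elements. For large $N$,
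$$N\,2^{4N5^N}<2^{6^N}=|V_N|.$$
So for large $N$ we can choose $v_N\in V_N$ that is not a sum of $N$ elements of $S_{L,N}$, for any $L\le N$. Choose the remaining $v_N$ arbitrarily.

For each $L$, the vector $\mathbf v=(v_N)$ then lies outside the span of $\prod_NS_{L,N}$. Choose a linear map $\mu_L\colon V\to\mathbb F$ that kills this span and has $\mu_L(\mathbf v)=1$. Fix $\theta$ as in Lemma 4 for $\mathbf v$.

### Step 2: extensions between weight ranges

If $2$ is null on an object $X$, then a sum of copies $U\otimes X$ represents $\mathrm{Hom}_{\mathbb F}(U,[X,-])$. So it is functorial in the vector space $U$, in the homotopy category. If $H^*X$ is also degreewise finite, then $(\prod U_N)\otimes X\simeq\prod(U_N\otimes X)$. Both conditions hold for the values of $\Theta$.

Applying $\prod_N\Theta$ to the extensions $G'_N$ therefore gives a triangle
$$V\otimes\mathbf C_{[L+2,2L]}\to\prod_N\Theta G'_N\to\bigoplus_I\Big(\prod_NU_{I,N}\Big)\otimes\Theta I\xrightarrow{\ \partial\ }V\otimes\Sigma\mathbf C_{[L+2,2L]}.$$

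Consider the copy of $\Theta I$ indexed by a sequence $(u_N)$. On it, $\partial$ factors through $(\prod_NE_{I,N}^\vee)\otimes\Sigma\mathbf C_{[L+2,2L]}$, by way of the linear map
$$\prod_NE_{I,N}^\vee\to V,\qquad(\lambda_N)\mapsto(\langle\partial u_N,\lambda_N\rangle).$$
The functional $\mu_L$ kills the image of this map. Hence $\mu_L\partial=0$, and $\mu_L$ extends to a map $\prod_N\Theta G'_N\to\mathbf C_{[L+2,2L]}$.

The extensions $G'_N\to G_N\to\mathbb F_{[0,L-1]}$ have connecting maps. Use these and the extension of $\mu_L$ to define
$$g_L\colon\ \mathbf C\to\mathbf C_{[0,L-1]}\to\Sigma\prod_N\Theta G'_N\to\Sigma\mathbf C_{[L+2,2L]}\to\Sigma\mathbf C_{[0,2L]}.$$

We detect such maps with a functional operation. Let $f\colon X\to\Sigma Y$, where $H^{-1}X=0$ and $\theta$ kills $H^0X$ and $H^0Y$. Given $x\in H^0X$ with $f_*x=0$, lift $x$ to the fibre of $f$ and apply $\theta$. The result is a well-defined element $\theta_f(x)\in H^0Y$. It is the Toda bracket $\langle f,x,\theta\rangle$, so it is natural and additive in $f$.

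The hypotheses hold for $\mathbf C$, its weight subquotients and $C^*H$, because $\langle\theta,1\rangle=0$. For weight reasons, $g_L$ kills every $e_a$, and $\theta_{g_L}(e_a)=0$ for $a<L-1$. By Lemma 4,
$$\theta_{g_L}(e_{L-1})=\mu_L(\mathbf v)\,e_{L+2}=e_{L+2}.\tag{5}$$

### Step 3: removing the weights

Project each $\sigma^ig_L$ to the common target $\Sigma\mathbf C_{[0,L]}$, and put
$$h_L=\sum_{i=0}^{L-1}\sigma^ig_L\colon\ \mathbf C\to\Sigma\mathbf C_{[0,L]}.$$
By (5), $\theta_{h_L}(e_0)=e_3$. After projecting further to $\Sigma\mathbf C_{[0,L-1]}$, we have
$$\sigma h_L-h_L=\sigma^Lg_L-g_L=0.$$
The first term vanishes because $\sigma^L\mathbf C_{[0,L-1]}=0$. The second vanishes because $g_L$ factors through levels $\ge L+2$.

Take the ultraproduct over $L$. Since $\prod_{\mathfrak u}\mathbf C_{[0,L]}\simeq\prod_{\mathfrak u}\mathbf C_{[0,L-1]}\simeq\mathbf C$, we obtain a map $h\colon\mathbf C\to\Sigma\mathbf C$ with
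$$\sigma h=h,\qquad h_*e_0=0,\qquad\theta_h(e_0)=e_3.$$

Now forget weights. Then $h$ commutes with $t$, so $\pi h(1-t)=0$. By (2), $\pi h$ factors through $\pi$, giving a map
$$\bar h\colon C^*H\to\Sigma C^*H=C^*\Sigma^{-1}H.$$
The fundamental class is $\iota=\pi e_0=\pi e_3$. By naturality, $\bar h_*\iota=0$ and $\theta_{\bar h}(\iota)=\iota$. In particular, $\theta$ acts nontrivially on $H^0$ of the fibre of $\bar h$.

### Step 4: conclusion

Extension of scalars to $k$ preserves quasi-isomorphisms and homotopy fibres. Suppose $k\otimes\bar h$ were induced by a map of spectra $\Sigma^{-1}H\to H$. That map would pull $\iota$ back to zero, so it would be null.

The fibre of $k\otimes\bar h$ would then be $\overline C{}^*H\times\overline C{}^*H$, and $\theta$ acts as zero on $H^0$ of this algebra. This contradicts Step 3. Hence $k\otimes\bar h$ is not induced by any map of spectra. ∎
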